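# Orbits of cuspidal types on $\mathrm{GL}_n(\mathfrak o)$ for every $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak o$ be the ring of integers of a non-Archimedean local field. For every $n\ge2$ and every conductor, we determine which Clifford orbits carry a cuspidal type on $\mathrm{GL}_n(\mathfrak o)$, and which carry only cuspidal types. We also determine which regular representations are cuspidal types and find their Langlands parameters, solving a problem of Stasinski. This extends results of Szumowicz for prime $n$. There is no restriction on the characteristic or the residue characteristic.

## 1. Introduction

### 1.1. Notation

Let $F$ be a non-Archimedean local field with ring of integers $\mathfrak o$, maximal ideal $\mathfrak p=\varpi\mathfrak o$ and residue field $\mathbf k$. A bar denotes reduction modulo $\mathfrak p$. Fix $n\ge 2$ and put
$$V=F^n,\quad L=\mathfrak o^n,\quad A=\mathrm M_n(F),\quad M=\mathrm M_n(\mathfrak o),\quad G=A^\times,\quad K=K_0=M^\times,$$
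and $K_i=1+\mathfrak p^iM$ for $i\ge1$. Fix a character $\psi$ of $F$ that is trivial on $\mathfrak p$ but not on $\mathfrak o$. For $b\in A$, let $\psi_b$ be the function $1+y\mapsto\psi(\operatorname{tr}by)$. For a subspace $0\ne W\subsetneq V$, put $\mathfrak n_W=\operatorname{Hom}_F(V/W,W)\subset A$ and $N_W=1+\mathfrak n_W$. Representations are smooth and complex.

An irreducible representation $\rho$ of $K$ is a *cuspidal type* if the irreducible representations of $G$ containing it are exactly the unramified twists of one cuspidal representation $\pi$. Each $\pi$ has exactly one such $\rho$, by Henniart [He] for $n=2$ and Paškūnas [Pa] in general.

The *conductor* of $\rho$ is the least $r\geq1$ with $K_r\subset\ker\rho$. The cuspidal types of conductor $1$ are the inflations of the cuspidal representations of $\mathrm{GL}_n(\mathbf k)$, so we assume $r\ge2$. Throughout, we write
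$$l=\lceil r/2\rceil,\qquad s=\lfloor r/2\rfloor,\qquad X=\varpi^{1-r}x\quad(x\in M).$$
The characters of $K_l$ occurring in $\rho$ are the $\psi_X$ with $x\bmod\mathfrak p^s$ in one conjugacy class $\Omega\subset\mathrm M_n(\mathfrak o/\mathfrak p^s)$. This class is the *orbit* of $\rho$, and it is nonzero modulo $\mathfrak p$. For any class $\Omega$ that is nonzero modulo $\mathfrak p$, let $\mathrm{Irr}_r(\Omega)$ be the nonempty set of irreducible representations with conductor $r$ and orbit $\Omega$. We call $\rho$ *regular* if $\bar x$ is a cyclic matrix.

### 1.2. Previous results

For any $n$, if $\bar x$ has irreducible characteristic polynomial, then $\rho$ is a cuspidal type. This case goes back to Shintani [Sh] and Carayol [Ca]; see also [AOPS].

The best classification known to me is that of Szumowicz [Sz], for **prime** $n$. Let $\Pi$ be the standard prime element of the Iwahori order $\mathfrak I$. She proves the following.

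- Up to twist, a cuspidal type has conductor $1$, or is as in the preceding paragraph, or has an orbit meeting $\Pi^j\mathfrak I^\times$ for some $0<j<n$.
- Representations of the last kind are cuspidal types if $r\ge4$. They are regular exactly when $j=1$.
- For $n=2$ there is a criterion for $r=2,3$, and for $n=r=2$ some orbit carries both a type and a non-type.

All regular representations were constructed in [SS], and in [KOS] for odd residue characteristic. Stasinski [St] posed the problem to "identify the regular representations which are supercuspidal types and determine what they map to under the inertial Langlands correspondence".

### 1.3. New results

Let $E/F$ be a field extension of degree $n$ and let $x\in\mathfrak o_E$. Multiplication by $x$ on $\mathfrak o_E/\mathfrak p^s\mathfrak o_E$ defines a class $\Omega(E,x)\subset\mathrm M_n(\mathfrak o/\mathfrak p^s)$. We call these *field classes*. We call a class *irreducible* if its members stabilise no free direct summand of $(\mathfrak o/\mathfrak p^s)^n$ of rank $1,\dots,n-1$. The integer $k_F(x)$ below is the critical exponent of Bushnell and Kutzko, recalled in §2.

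**Theorem A.** *Let $n,r\geq 2$, and let $\Omega$ be nonzero modulo $\mathfrak p$.*

1. *$\mathrm{Irr}_r(\Omega)$ contains a cuspidal type if and only if $\Omega$ is a field class.*
2. *For $\Omega=\Omega(E,x)$ the following are equivalent:*
   - *(a) every member of $\mathrm{Irr}_r(\Omega)$ is a cuspidal type;*
   - *(b) $\Omega$ is irreducible;*
   - *(c) $F[x]=E$ and $k_F(x)\le e(E/F)(s-1)$.*

Thus the orbit fails to decide whether $\rho$ is a cuspidal type exactly when it is a reducible field class. For regular $\rho$, the next theorem decides this case too.

**Theorem B.** *A regular representation $\rho$ of conductor $r\ge2$ is a cuspidal type if and only if $\rho^{N_W\cap K_{r-2}}=0$ for all $W$. For $r\ge4$, this holds if and only if the characteristic polynomial of the orbit, taken modulo $\mathfrak p^2$, is not a product of two monic polynomials of positive degree.*

Write $\operatorname{Sw}$ and $a$ for the Swan and Artin exponents.

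**Theorem C.** *Let $\pi$ be a cuspidal representation of $G$ of positive depth, with Langlands parameter $\sigma$ and cuspidal type $\rho$. Then $\rho$ has conductor $r=\lceil\operatorname{Sw}(\sigma)/n\rceil+1$, and*
$$a(\sigma\otimes\sigma^\vee)\le n(n-1)\,r,$$
*with equality if and only if $\rho$ is regular. This happens if and only if one of the following holds.*

- *(i) $\operatorname{Sw}\sigma\equiv-1\pmod n$.*
- *(ii) $\sigma\cong\operatorname{Ind}_{F'/F}(\chi\otimes\tau)$, where $n=ef$ and $F'/F$ is unramified of degree $f$. Here $\chi$ is a character with $\operatorname{Sw}\chi=d\ge1$ and $\operatorname{Sw}(\chi^g/\chi)=d$ for all $1\ne g\in\operatorname{Gal}(F'/F)$, and $\tau$ is irreducible of dimension $e$ with $\operatorname{Sw}\tau=ed-1$.*

For prime $n$ one can twist so as to use only strata defined by minimal elements. For general $n$ arbitrary simple strata occur. The two main new steps are Lemma 3.1, which computes an arbitrary simple character on its intersection with $K_l$, and Lemma 4.1, which produces invariant summands. Section 7 compares the theorems with [Sz].

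## 2. Background

### 2.1. Results of Bushnell and Kutzko

All hereditary orders $\mathfrak A$ below are principal and are given by a lattice chain $(L_i)$ with $L_0=L$. Let $e$ be the period, $\mathfrak P$ the radical, $\nu_{\mathfrak A}$ the valuation and $\mathfrak K(\mathfrak A)$ the normaliser. Put $U^i=U^i(\mathfrak A)=1+\mathfrak P^i$ for $i\geq1$. We have
$$\mathfrak P^{ei}\subset\mathfrak p^iM\subset\mathfrak P^{e(i-1)+1}.$$
Under $\psi\circ\operatorname{tr}$, the annihilators of $\mathfrak P^i$ and $\mathfrak p^iM$ are $\mathfrak P^{1-i}$ and $\mathfrak p^{1-i}M$. When $L=\mathfrak o_E$, we write $\mathfrak A(E)$ for the order of the chain $(\mathfrak p_E^i)$.

Suppose $F[\beta]$ is a field whose multiplicative group normalises $\mathfrak A$. Let $B$ be its centraliser in $A$ and let $\mathfrak B=B\cap\mathfrak A$. Define $k_0(\beta,\mathfrak A)$ to be the largest $k$ such that $\beta z-z\beta\in\mathfrak P^k$ for some $z\in\mathfrak A\setminus(\mathfrak B+\mathfrak P)$. It is $-\infty$ if $\beta\in F$. Put $k_F(\beta)=k_0(\beta,\mathfrak A(F[\beta]))$.

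If $\nu_{\mathfrak A}(\beta)=-m$ and $0\le t<m$, the stratum $[\mathfrak A,m,t,\beta]$ is called *pure*. It is *simple* if also $t<-k_0(\beta,\mathfrak A)$. Its *degree* is $[F[\beta]:F]$. It is *equivalent* to $[\mathfrak A,m,t,\gamma]$ if $\beta-\gamma\in\mathfrak P^{-t}$.

We use the following facts. Numbers refer to [BK].

**(F1)** (1.4.13), (1.4.15). We have $k_0(\beta,\mathfrak A)=k_F(\beta)\,e/e(F[\beta]/F)$. If $\beta\notin F$, then $k_0(\beta,\mathfrak A)\ge\nu_{\mathfrak A}(\beta)$, with equality exactly when $\beta$ is *minimal* over $F$. Scalars also count as minimal. An element of a totally ramified extension whose valuation is prime to the degree is minimal. So is $\varpi^i\zeta$, if $\zeta$ is a unit of an unramified extension that generates the residue field.

**(F2)** (2.4.1). Every pure stratum is equivalent to a simple one. Among equivalent pure strata, the simple ones are exactly those of least degree.

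**(F3)** (1.5.8). If $[\mathfrak A,m,t,\beta]$ is simple and $t\ge\lfloor m/2\rfloor$, the $G$-intertwining of $\psi_\beta|_{U^{t+1}}$ lies in $U^1B^\times U^1$.

**(F4)** §§3.1–3.2. A simple stratum $[\mathfrak A,m,0,\beta]$ determines a group $H^1(\beta)\subset U^1$, its subgroups $H^i(\beta)=H^1(\beta)\cap U^i$, and a nonempty set of *simple characters* $\theta$ of $H^1(\beta)$. We have $U^{\lfloor m/2\rfloor+1}\subset H^1(\beta)$, and $\theta=\psi_\beta$ on this subgroup. Put $k=\min(m,-k_0(\beta,\mathfrak A))$ and $u=\lfloor k/2\rfloor+1$. Then
$$H^1(\beta)=U^1(\mathfrak B)H^u(\beta).$$
If $k<m$, let $[\mathfrak A,m,k,\gamma]$ be simple and equivalent to $[\mathfrak A,m,k,\beta]$. Then $\gamma$ has smaller degree than $\beta$, and $H^u(\beta)=H^u(\gamma)$. On this group $\theta=\theta_0\psi_{\beta-\gamma}$ for some simple character $\theta_0$ of $H^1(\gamma)$.

**(F5)** (7.1.14)–(7.1.19). In (F4), let $\mathfrak B$ have period $c$. There is a decomposition $V=V^{(1)}\oplus\dots\oplus V^{(c)}$ into $F[\beta]$-subspaces that splits every $L_j$ and has the following properties.

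- The induced strata $[\mathfrak A^{(i)},m/c,0,\beta]$ are simple, $\mathfrak A^{(i)}$ has period $e/c$, and $\mathfrak B^{(i)}$ is maximal.
- The group $H^1(\beta)$ has an Iwahori decomposition whose block diagonal factor is the product of the groups $H^1$ of these strata.
- A simple character is trivial on the two unipotent factors, and is a product of simple characters on the block diagonal factor.

**(F6)** (5.1.1), (6.2.3), (8.4.1), and [Pa]. In (F4), suppose $\mathfrak B$ is maximal. There is a maximal simple type $(J,\lambda)$ over $\theta$, with $H^1(\beta)\subset J\subset\mathfrak A^\times$. The restriction of $\lambda$ to $J^1=J\cap U^1$ is a multiple of the unique irreducible representation $\eta$ of $J^1$ containing $\theta$. The representation $\operatorname{Ind}_J^K\lambda$ is the cuspidal type of a cuspidal representation of depth $m/e$. Every cuspidal type of conductor at least $2$ arises in this way.

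### 2.2. Two standard tests

**Lemma 2.1.** *Let $\vartheta$ be a character of an open subgroup $H\subset\mathfrak A^\times$ whose $G$-intertwining lies in $\mathfrak K(\mathfrak A)$. Then every irreducible representation $\rho$ of $K$ containing $\vartheta$ is a cuspidal type.*

*Proof.* Choose an irreducible constituent $\tau$ of $\rho|_{\mathfrak A^\times}$ containing $\vartheta$. Since $\tau\subset\operatorname{Ind}_H^{\mathfrak A^\times}\vartheta$, Mackey's formula shows that the intertwining of $\tau$ lies in $\mathfrak K(\mathfrak A)$. As $K\cap\mathfrak K(\mathfrak A)=\mathfrak A^\times$, we get $\rho=\operatorname{Ind}_{\mathfrak A^\times}^K\tau$.

Let $\Lambda$ be an irreducible representation of $\mathfrak K(\mathfrak A)$ containing $\tau$. Its restriction to $\mathfrak A^\times$ is a sum of conjugates of $\tau$, so its intertwining is $\mathfrak K(\mathfrak A)$. Hence its compact induction $\pi$ to $G$ is irreducible and cuspidal [Ca]. By [BK2, Proposition 5.4], every irreducible constituent of $\Lambda|_{\mathfrak A^\times}$ is a type for the inertial class of $\pi$. Finally, by Frobenius reciprocity a representation of $G$ contains $\tau$ if and only if it contains $\rho$. ∎

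**Lemma 2.2.** *If $\rho^{N_W\cap K}\ne0$ for some $W$, then $\rho$ is not a cuspidal type.*

*Proof.* Let $P$ be the stabiliser of $W$ in $G$. Then $\rho\subset\operatorname{Ind}_{P\cap K}^K\tau$ for an irreducible representation $\tau$ of $(P\cap K)/(N_W\cap K)$. Choose an irreducible representation $\pi'$ of $P/N_W$ containing $\tau$. Since $G=PK$, the representation $\rho$ occurs in an irreducible subquotient of $\operatorname{Ind}_P^G\pi'$. No such subquotient is cuspidal. ∎

Taking traces in a basis of $L$ adapted to $W$ also gives, for $x\in M$ and $1\le i\le s$,
$$\psi_X|_{N_W\cap K_{r-i}}=1\iff x\text{ stabilises the image of }W\cap L\text{ in }L/\mathfrak p^iL.\tag{1}$$
Every proper nonzero free direct summand of $L/\mathfrak p^iL$ is such an image.

## 3. The orbit of a cuspidal type

In general $K_l$ is not contained in $U^{\lfloor m/2\rfloor+1}$, the group on which a simple character is given by $\psi_\beta$. The next lemma deals with this.

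**Lemma 3.1.** *Let $\theta$ be a simple character attached to $[\mathfrak A,m,0,\beta]$, and suppose $m\le e(2l-1)$. Then $\psi_\beta$ is a character of $K_l$, and $\theta=\psi_\beta$ on $H^1(\beta)\cap K_l$.*

*Proof.* The first claim holds because $\beta\in\mathfrak p^{1-2l}M$. We prove the second by induction on the degree of $\beta$, for all dimensions of $V$ at once, including dimension $1$.

Suppose first that $\mathfrak B$ is maximal, so that $L_i=\mathfrak p_{F[\beta]}^iL$. Let $h\in H^1(\beta)\cap K_l$. With $k,u$ as in (F4), we claim that
$$h\in H^u(\beta)\quad\text{or}\quad h\in U^{\lfloor m/2\rfloor+1}.\tag{2}$$
Write $h=(1+y)h'$ with $y\in\mathfrak B\cap\mathfrak P$ and $h'\in H^u(\beta)$. Let $i=\nu_{\mathfrak A}(y)$. If $i\ge u$, then $h\in H^u(\beta)$. Otherwise $h-1\equiv y\pmod{\mathfrak P^{i+1}}$. Since $y$ is $F[\beta]$-linear and every $L_j$ is an $F[\beta]^\times$-multiple of $L$, we have $yL\not\subset L_{i+1}$. Hence $(h-1)L\not\subset L_{i+1}$. But $(h-1)L\subset\mathfrak p^lL=L_{el}$. Therefore $i\ge el>m/2$, and $h\in U^i$. This proves (2).

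If $h\in U^{\lfloor m/2\rfloor+1}$, then $\theta(h)=\psi_\beta(h)$ by (F4). Otherwise $h\in H^u(\beta)$ and $k<m$. Then (F4) and the induction hypothesis for $\gamma$ give
$$\theta(h)=\theta_0(h)\psi_{\beta-\gamma}(h)=\psi_\gamma(h)\psi_{\beta-\gamma}(h)=\psi_\beta(h).$$

For general $\mathfrak B$, use the decomposition in (F5). It splits $L$, so $K_l$ has an Iwahori decomposition. By uniqueness of the factors, so does $H^1(\beta)\cap K_l$. Both $\theta$ and $\psi_\beta$ are trivial on its unipotent factors, the latter because $\beta$ is block diagonal. They agree on each diagonal block by the maximal case, since the degree of $\beta$ and the ratio $m/e$ are unchanged. ∎

**Proposition 3.2.** *Let $\rho=\operatorname{Ind}_J^K\lambda$ be as in (F6). Then $\rho$ has conductor $r=\lceil m/e\rceil+1$, and its orbit is the class of $x=\varpi^{r-1}\beta$. There is a field $E\supset F[\beta]$ of degree $n$ and an identification $L=\mathfrak o_E$ such that*
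$$\mathfrak A=\mathfrak A(E),\qquad e=e(E/F),\qquad 0\le\nu_E(x)<e.$$

*Proof.* Define $r$ by the stated formula. Then $m\le e(r-1)\le e(2l-1)$. By Lemma 3.1 and Mackey's formula, the restriction of $\operatorname{Ind}_{H^1(\beta)}^{U^1}\theta$ to $K_l\subset U^1$ contains $\psi_\beta$. By uniqueness of $\eta$, this induced representation is a multiple of $\operatorname{Ind}_{J^1}^{U^1}\eta$, which occurs in $\rho|_{U^1}$. So $\rho$ contains $\psi_\beta|_{K_l}$.

We have $xL=L_j$ with $j=e(r-1)-m$ and $0\le j<e$. Thus $x\in M\setminus\mathfrak pM$, and Clifford's theorem gives the conductor and the orbit.

Finally, take $E/F[\beta]$ unramified of degree $n/[F[\beta]:F]$, and identify $L$ with $\mathfrak o_E$ as an $\mathfrak o_{F[\beta]}$-module. Then $L_i=\mathfrak p_E^i$. ∎

**Corollary 3.3.** *In Proposition 3.2, put $f=n/e$. Let $\varphi\in\mathfrak o[T]$ be a monic lift of the minimal polynomial of $x\bmod\mathfrak p_E$ over $\mathbf k$. The following are equivalent:*

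- *$\rho$ is regular;*
- *$\mathfrak o[x]=\mathfrak o_E$;*
- *$\deg\varphi=f$, and either $e=1$ or $\nu_E(\varphi(x))=1$.*

*Proof.* By Nakayama's lemma, $\bar x$ is cyclic if and only if $\mathfrak o_E=\mathfrak o[x]w$ for some $w$. Such a $w$ is a unit, so this means $\mathfrak o_E=\mathfrak o[x]$. In that case $x$ generates the residue field and $\mathfrak p_E=(\varpi,\varphi(x))$, which gives the third condition. Conversely, under the third condition the elements $x^i\varphi(x)^j$ with $0\le i<f$ and $0\le j<e$ form an $\mathfrak o$-basis of $\mathfrak o_E$. ∎

## 4. Proof of Theorem A

### 4.1. Part 1

By Proposition 3.2, the orbit of a cuspidal type is a field class.

Conversely, let $\Omega=\Omega(E,x)$, $L=\mathfrak o_E$ and $\mathfrak A=\mathfrak A(E)$. Since $\bar x\ne0$, we have $\nu_E(x)<e$. So $m=e(r-1)-\nu_E(x)$ is positive and $\lceil m/e\rceil=r-1$. By (F2), the pure stratum $[\mathfrak A,m,0,X]$ is equivalent to a simple stratum $[\mathfrak A,m,0,\beta]$.

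Let $\mathfrak A'$ be the order of the chain $(\mathfrak p_{F[\beta]}^iL)$, with period $e'$. By (F1), $[\mathfrak A',m',0,\beta]$ is simple, where $m'/e'=m/e$. The corresponding order $\mathfrak B'$ is maximal. By (F6) and Proposition 3.2, there is a cuspidal type of conductor $r$ whose orbit is the class of $\varpi^{r-1}\beta$. This class is $\Omega$, because $\varpi^{r-1}\beta-x\in\mathfrak p^{r-1}\mathfrak A\subset\mathfrak p^sM$. ∎

### 4.2. Invariant summands

The following lemma uses successive approximation, in the style of [BK]. The congruence in its hypothesis is in general weaker than a congruence modulo $\mathfrak p^sM$.

**Lemma 4.1.** *Put $t=e(s-1)+1$. Let $F[\gamma]$ be a field of degree less than $n$ that normalises $\mathfrak A$, with $k_0(\gamma,\mathfrak A)<t$. Then every $x\in M\cap(\gamma+\mathfrak P^t)$ is reducible modulo $\mathfrak p^s$.*

*Proof.* Let $B$ be the centraliser of $\gamma$, let $\mathfrak B=B\cap\mathfrak A$, and put $D(z)=\gamma z-z\gamma$.

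The chain $(L_j)$ is split by a decomposition of $V$ into $F[\gamma]$-lines [BK, §1.1]. One of these lines, $V_2$, contains a vector $w\in L_0\setminus L_1$. Let $V_1\ne0$ be the sum of the others. The two projections lie in $\mathfrak B$. A subscript $21$ denotes the block $\operatorname{Hom}(V_1,V_2)$, and a subscript $12$ the opposite block.

*Step 1: if $D(z)\in\mathfrak P^i$, then $z\in B+\mathfrak P^{i-t+1}$.*

We may assume that $z\notin B$ and that $j=\nu_{\mathfrak A}(z)$ is the largest valuation in $z+B$. Let $\Pi_B$ generate the radical of the principal order $\mathfrak B$, so that $\Pi_B\mathfrak A=\mathfrak P$. Then $\Pi_B^{-j}z\in\mathfrak A\setminus(\mathfrak B+\mathfrak P)$ and $D(\Pi_B^{-j}z)\in\mathfrak P^{i-j}$. Hence $i-j\le k_0(\gamma,\mathfrak A)<t$, as required.

*Step 2: for $i\ge t$,*
$$\mathfrak P^i_{21}\subset(\mathfrak p^sM\cap\mathfrak P^i)_{21}+D(A_{21}).\tag{3}$$

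Both sides are open subgroups of $A_{21}$, so it suffices to compare their annihilators in $A_{12}$. Let $b$ annihilate the right side. Then $b$ commutes with $\gamma$ and lies in $\mathfrak p^{1-s}M+\mathfrak P^{1-i}$. Since $1-i\le e(1-s)$,
$$bw\in L_{e(1-s)}+L_{1-i}=L_{1-i}.$$
Every element of $L_j\cap V_2$ is $\alpha w$ with $\alpha\in F[\gamma]$ and $\nu_{\mathfrak A}(\alpha)\ge j$. So $b(\alpha w)=\alpha bw\in L_{j+1-i}$. As $b$ kills $V_1$, we get $b\in\mathfrak P^{1-i}$. Thus $b$ annihilates the left side, which proves (3).

*Step 3: for each $i\ge t$, some $U^1$-conjugate $x_i$ of $x$ satisfies $x_i\in\gamma+\mathfrak P^t$ and $(x_i)_{21}\in\mathfrak p^sM+\mathfrak P^i$.*

Take $x_t=x$. Given $x_i$, (3) provides $z\in A_{21}$ with $D(z)\in\mathfrak P^i$ and $(x_i)_{21}-D(z)\in\mathfrak p^sM$. By Step 1, followed by projection to $A_{21}$, we may take $z\in\mathfrak P^{i-t+1}_{21}$. Put $x_{i+1}=(1+z)x_i(1-z)$. Since $z^2=z\gamma z=0$ and $x_i-\gamma\in\mathfrak P^t$, this is a conjugate of $x_i$ with
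$$x_{i+1}\equiv x_i-D(z)\pmod{\mathfrak P^{i+1}}.$$
It has the required properties.

Now take $i=es\geq t$. Then $(x_i)_{21}\in\mathfrak p^sM$, so $x_i$ stabilises the image of $V_1\cap L$ in $L/\mathfrak p^sL$. ∎

### 4.3. Part 2

Keep $L=\mathfrak o_E$ and $\mathfrak A=\mathfrak A(E)$, and put $m=-\nu_E(X)$. Note that $m\le e(r-1)<2el$. Multiplication by $\varpi$ raises $k_0$ by $e$, so (c) is equivalent to
$$F[X]=E\quad\text{and}\quad k_0(X,\mathfrak A)\le-el.\tag{4}$$

**(c) ⇒ (a).** By (4) and (F1), we have $m\ge el$, and $[\mathfrak A,m,el-1,X]$ is simple. By (F3), the intertwining of $\psi_X|_{U^{el}}$ lies in $U^1E^\times U^1\subset\mathfrak K(\mathfrak A)$. Every member of $\mathrm{Irr}_r(\Omega)$ contains this character, because $U^{el}\subset K_l$. Apply Lemma 2.1.

**(a) ⇒ (b).** Suppose $\Omega$ is reducible. By (1), $\psi_X$ is trivial on $N_W\cap K_l$ for some $W$. By Mackey's formula, $\operatorname{Ind}_{K_l}^K\psi_X$ has a nonzero $(N_W\cap K)$-fixed vector. So one of its irreducible constituents has one. That constituent lies in $\mathrm{Irr}_r(\Omega)$ and is not a cuspidal type, by Lemma 2.2.

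**(b) ⇒ (c).** Suppose (c) fails, and put $t=e(s-1)+1$. If $\nu_E(x)\ge t$, then $\Omega$ is reducible by Lemma 4.1 with $\gamma=0$.

Otherwise $m\ge el$, so $[\mathfrak A,m,el-1,X]$ is pure. Let $[\mathfrak A,m,el-1,\Gamma]$ be an equivalent simple stratum. If $\Gamma$ had degree $n$, then by (F2) the first stratum would also be simple of degree $n$, which is (4). So $\Gamma$ has degree less than $n$. The element $\gamma=\varpi^{r-1}\Gamma$ satisfies $x-\gamma\in\mathfrak P^t$ and $k_0(\gamma,\mathfrak A)<t$. By Lemma 4.1, $\Omega$ is reducible. ∎

## 5. Proof of Theorem B

### 5.1. Regular cuspidal types have no fixed vectors

Let $\rho$ be a regular cuspidal type. For $r=2$ the assertion is Lemma 2.2, so let $r\ge3$. Use the notation of Proposition 3.2 and Corollary 3.3.

If $e=1$, then $\bar x$ has irreducible characteristic polynomial. By (1), even $\rho^{N_W\cap K_{r-1}}$ is zero.

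Let $e\ge2$, so that $\varphi(x)$ is a uniformiser of $E$. Put $m_0=e(r-1)$. Then $m_0\ge\max(m,4)$, so
$$U^{m_0-1}\subset U^{\lfloor m/2\rfloor+1}\cap K_{r-2}.$$
In particular, $\rho$ contains $\psi_\beta|_{U^{m_0-1}}$.

Suppose $\rho^{N_W\cap K_{r-2}}\ne0$. The $K$-translates of this space span $\rho$, so one of them has nonzero projection to the $\psi_\beta$-eigenspace of $U^{m_0-1}$. After translating $W$, it follows that $\psi_\beta$ is trivial on $N_W\cap U^{m_0-1}$. By duality, $\beta+\mathfrak P^{2-m_0}$ contains an element stabilising $W$. So some $y\in x+\mathfrak P^2$ stabilises $W$.

Now $\varphi(y)\in\varphi(x)U^1$. Hence $\varphi(y)$ is topologically nilpotent, and its determinant has valuation $f$. On each of the nonzero lattices $L\cap W$ and $L/(L\cap W)$, the cokernel of $\varphi(y)$ modulo $\mathfrak p$ is a nonzero vector space over $\mathbf k[T]/(\bar\varphi)$. Each lattice therefore contributes at least $f$ to the valuation of the determinant. This gives $f\ge2f$, a contradiction.

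### 5.2. Producing fixed vectors

**Lemma 5.1.** *Let $\rho$ have conductor $r\ge2$, and let $x\in M$ stabilise $W$. Put $\mathfrak n=\mathfrak n_W\cap M$. Let $\mathfrak c\subset\mathfrak n$ be an $\mathfrak o$-submodule whose image $\bar{\mathfrak c}$ in $\bar{\mathfrak n}$ is the centraliser of $\bar x$ in $\bar{\mathfrak n}$. Suppose a vector $v\ne0$ of $\rho$ transforms by $\psi_X$ under $K_{r-1}$ and is fixed by $1+\varpi^{r-2}\mathfrak c$. Then $\rho^{N_W\cap K_{r-2}}\ne0$.*

*Proof.* The map $u(b)=1+\varpi^{r-2}b$ is an isomorphism from $\mathfrak n$ to $N_W\cap K_{r-2}$. By (1), $v$ is fixed by $u(\mathfrak c+\mathfrak p\mathfrak n)$.

If $r=2$, the vectors $\rho(u(b))v$, for $b\in\bar{\mathfrak n}/\bar{\mathfrak c}$, lie in distinct eigenspaces of $K_1$. Their sum is a nonzero fixed vector.

If $r\ge3$, then $u(\mathfrak n)\subset K_1$, and $K_1$ preserves the $\psi_X$-eigenspace of $K_{r-1}$. In the span of the vectors $\rho(u(b))v$, choose an eigenvector $w$ for $u(\mathfrak n)$. Its character $\mu$ factors through $\bar{\mathfrak n}/\bar{\mathfrak c}$. For $g=1+\varpi z$ with $z\in M$, we have
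$$g^{-1}u(b)g\in u(b)\bigl(1+\varpi^{r-1}(bz-zb)\bigr)K_r.$$
So $\rho(g)w$ is an eigenvector with character
$$b\longmapsto\mu(b)\,\psi\bigl(\operatorname{tr}z(xb-bx)\bigr).$$
As $z$ varies, the second factors form a group of characters of $\bar{\mathfrak n}$ with common kernel $\bar{\mathfrak c}$. They therefore exhaust the characters of $\bar{\mathfrak n}/\bar{\mathfrak c}$, and one of them is $\mu^{-1}$. ∎

### 5.3. The converse

Let $\rho$ be regular, with $\rho^{N_W\cap K_{r-2}}=0$ for all $W$. Let $x$ represent its orbit.

Suppose the characteristic polynomial of $\bar x$ is a product of two coprime nonconstant factors. Hensel's lemma gives an $x$-stable $W$ for which the centraliser of $\bar x$ in $\bar{\mathfrak n}$ is zero. Lemma 5.1 with $\mathfrak c=0$ then gives a contradiction.

So this polynomial is $\bar\varphi^{\,e}$, where $\varphi\in\mathfrak o[T]$ is monic of degree $f$ with irreducible reduction and $n=ef$. If $e=1$, the orbit is an irreducible field class, and Theorem A applies. Assume $e\ge2$. We descend to the centraliser of an unramified element, as in Howe's construction [Ho].

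*Step 1: a character contained in $\rho$.*

Let $\zeta$ be a root of $\varphi$. The field $F'=F[\zeta]$ is unramified of degree $f$, with ring of integers $\mathfrak o'$. Identify $L$ with $(\mathfrak o')^e$, and let $\varepsilon_{ij}$ be the matrix units of $B=\mathrm M_e(F')$. Put $\delta=\sum_{i<e}\varepsilon_{i,i+1}$.

Since $\bar\varphi$ is separable, $\zeta+\delta$ has minimal polynomial $\bar\varphi^{\,e}$ modulo $\mathfrak p$. Its reduction is therefore conjugate to $\bar x$. We will use only the restriction of $\psi_X$ to $K_{r-1}$, so we may replace $x$ by $\zeta+\delta$.

Let $\mathfrak B\subset\mathrm M_e(\mathfrak o')$ consist of the matrices that are upper triangular modulo $\varpi$, and let $\mathfrak Q$ be its radical. Let $\mathfrak A\subset A$ be the order with the same lattice chain; its period is $e$. Put $m=e(r-1)\ge2$ and $\Gamma=\varpi^{1-r}\zeta$. Since $\delta\in\mathfrak P$, we have $\psi_X=\psi_\Gamma$ on $U^m(\mathfrak A)\subset K_{r-1}$.

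The group $U^{m-1}(\mathfrak B)$ is generated by $U^m(\mathfrak B)$ and the groups
$$Y_0=1+\varpi^{r-2}\mathfrak o'\varepsilon_{1e},\qquad Y_i=1+\varpi^{r-1}\mathfrak o'\varepsilon_{i+1,i}\quad(1\le i<e).$$
For $i\geq1$ we have $Y_i\subset K_{r-1}$, and $\psi_X$ is nontrivial on $Y_i$. The abelian group $Y_0$ commutes with $x$. So there is a vector $v\ne0$ of $\rho$ on which $K_{r-1}$ acts by $\psi_X$ and $Y_0$ acts by a character.

This character of $Y_0$ is nontrivial. To see this, let $W$ be the first coordinate $F'$-line and let $\mathfrak c=\mathfrak o'\varepsilon_{1e}=\mathfrak o'\delta^{e-1}$. The centraliser of $\bar x$ in $\mathrm M_n(\mathbf k)$ is $(\mathfrak o'/\varpi\mathfrak o')[\bar\delta]$, and it meets $\bar{\mathfrak n}$ in $\bar{\mathfrak c}$. If $Y_0$ fixed $v$, Lemma 5.1 would contradict our hypothesis.

It follows that
$$H=U^{m-1}(\mathfrak B)\,U^m(\mathfrak A)\subset Y_0K_{r-1}$$
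acts on $v$ by a character $\vartheta$. This character equals $\psi_\Gamma$ on $U^m(\mathfrak A)$ and is nontrivial on each of $Y_0,\dots,Y_{e-1}$. By Lemma 2.1, it remains to show that any $g\in G$ intertwining $\vartheta$ lies in $\mathfrak K(\mathfrak A)$.

*Step 2: reduction to $g\in B^\times$.*

Let $z\in\mathfrak P$ and $b\in\mathfrak Q^{m-1}+\mathfrak P^m$. The commutator of $1+z$ and $1+b$ lies in $U^m(\mathfrak A)$ and is congruent to $1+zb-bz$ modulo $\mathfrak P^{m+1}$. The value of $\psi_\Gamma$ on it is $\psi(\operatorname{tr}(b\Gamma-\Gamma b)z)$. This equals $1$, because $b\Gamma-\Gamma b\in\mathfrak A$. Hence $U^1(\mathfrak A)$ normalises $(H,\vartheta)$.

If $f>1$, the stratum $[\mathfrak A,m,m-1,\Gamma]$ is simple by (F1). Then $g\in U^1(\mathfrak A)B^\times U^1(\mathfrak A)$ by (F3). If $f=1$, then $B=A$. In both cases we may assume $g\in B^\times$.

*Step 3: intertwining in $B^\times$.*

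Put $\psi'=\psi\circ\operatorname{tr}_{F'/F}$. Choose a character $\chi$ of $F'^\times$ with $\chi(1+y)=\psi'(\Gamma y)$ for $y\in\varpi^{r-1}\mathfrak o'$. Then $\chi\circ\det_B=\psi_\Gamma$ on $U^m(\mathfrak B)=1+\varpi^{r-1}\mathfrak B$.

So $\vartheta\cdot(\chi\circ\det_B)^{-1}$ is a character of $U^{m-1}(\mathfrak B)$, trivial on $U^m(\mathfrak B)$. It is intertwined by $g$ and is nontrivial on every $Y_i$. It therefore equals $1+y\mapsto\psi'(\operatorname{tr}_Bcy)$, where
$$c=\varpi^{1-r}\Bigl(\varpi c_0\varepsilon_{e1}+\sum_{i=1}^{e-1}c_i\varepsilon_{i,i+1}\Bigr),\qquad c_0,\dots,c_{e-1}\in\mathfrak o'^\times.$$
The $e$-th power of the bracketed matrix is a scalar uniformiser of $F'$. Thus $F'[c]/F'$ is totally ramified of degree $e$ and normalises $\mathfrak B$, and $[\mathfrak B,m-1,m-2,c]$ is simple by (F1). Applying (F3) over $F'$ gives
$$g\in U^1(\mathfrak B)F'[c]^\times U^1(\mathfrak B)\subset\mathfrak K(\mathfrak A).$$
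So $\rho$ is a cuspidal type.

### 5.4. The case $r\ge4$

Here $s\ge2$. By (1), the fixed spaces all vanish if and only if the orbit is irreducible modulo $\mathfrak p^2$. Let $R=\mathfrak o/\mathfrak p^2$, and let $h\in R[T]$ be the characteristic polynomial of the orbit. By regularity, $L/\mathfrak p^2L\cong R[T]/(h)$.

A proper nonzero invariant free summand gives a factorisation of $h$ into monic polynomials of positive degree. Conversely, such a factorisation $h=h_1h_2$ gives the invariant free summand $(h_1)/(h)$. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

Use the notation of Proposition 3.2. Put $f=n/e$ and $j=\nu_E(x)=e(r-1)-m$.

It is standard that $\operatorname{Sw}\sigma$ is $n$ times the depth of $\pi$, so $\operatorname{Sw}\sigma=fm$. This gives the formula for $r$. By [BK, (6.2.5)], exactly $f$ unramified characters fix $\pi$ under twisting. So the restriction of $\sigma$ to inertia is a sum of $f$ distinct irreducible representations, and
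$$a(\sigma\otimes\sigma^\vee)=\operatorname{Sw}(\sigma\otimes\sigma^\vee)+n^2-f.\tag{5}$$

For $0\le t<m$, let $d_t$ be the degree of a simple stratum equivalent to $[\mathfrak A,m,t,\beta]$. By (F2), $n\ge d_0\ge\dots\ge d_{m-1}$.

We use the conductor formula of Bushnell, Henniart and Kutzko [BHK, Theorem 6.5], in the form given in [BH, §§4–5]. It states that $\operatorname{Sw}(\sigma\otimes\sigma^\vee)=n^2\Phi(0)$, where $\Phi$ is the structure function of [BH, (4.4.1)]. This function is continuous, satisfies $\Phi(m/e)=m/e$, and has slope $1/d_t$ on $(t/e,(t+1)/e)$. Thus
$$\operatorname{Sw}(\sigma\otimes\sigma^\vee)=\frac{n^2}{e}\sum_{t=0}^{m-1}\Bigl(1-\frac1{d_t}\Bigr).\tag{6}$$
In particular,
$$\operatorname{Sw}(\sigma\otimes\sigma^\vee)\le(n-1)\operatorname{Sw}\sigma,\quad\text{with equality if }\gcd(\operatorname{Sw}\sigma,n)=1.\tag{7}$$
Indeed, in the coprime case $e=n$ and $m$ is prime to $n$, which forces every $d_t=n$. Statement (7) also holds trivially in dimension $1$ and for Swan exponent $0$.

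Combining (5) and (6) gives
$$n(n-1)r-a(\sigma\otimes\sigma^\vee)=f\Delta,\qquad\Delta=(n-1)j-(e-1)+\sum_{t=0}^{m-1}\Bigl(\frac n{d_t}-1\Bigr).$$

### 6.1. The inequality and the case of equality

We show that $\Delta\ge0$, with equality exactly when $\rho$ is regular.

**Case $j\ge1$.** We have $\Delta\ge(n-1)j-(e-1)\ge0$. So $\Delta=0$ forces $j=1$ and $e=n$. Conversely, if $j=1$ and $e=n$, then $m$ is prime to $n$, so all $d_t=n$ and $\Delta=0$. By Corollary 3.3 with $\varphi=T$, the condition $j=1$, $e=n$ is also equivalent to regularity.

**Case $j=0$.** Let $\zeta\in E$ be the Teichmüller representative of $x\bmod\mathfrak p_E$. Take for $\varphi$ its minimal polynomial, of degree $f_0\le f$. By (F1), $d_{m-1}=f_0$. The term $t=m-1$ of the sum is therefore at least $e-1$, so $\Delta\ge0$. Equality holds if and only if $f_0=f$ and $d_t=n$ for all $t\le m-2$.

If $e=1$, this just says $f_0=f$, which is regularity by Corollary 3.3.

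Let $e\ge2$, so that $m\geq2$. Both equality and regularity require $f_0=f$, so assume this. By Corollary 3.3, we must show that $d_{m-2}=n$ if and only if $\nu_E(\varphi(x))=1$. Note that $\nu_E(\varphi(x))=\nu_E(x-\zeta)$.

If this valuation is at least $2$, then $\varpi^{1-r}\zeta\in\beta+\mathfrak P^{2-m}$, so $d_{m-2}\le f<n$.

If it is $1$, let $\gamma\in x+\mathfrak P^2$ generate a field normalising $\mathfrak A$. Then $\nu_{\mathfrak A}(\varphi(\gamma))=1$. So $F[\gamma]$ has ramification index $e$, and its residue field contains a root of $\bar\varphi$. It therefore has degree $n$. Hence $d_{m-2}=n$.

### 6.2. The parameters

If $j\ge1$, then $\operatorname{Sw}\sigma=n(r-1)-fj$ with $0<fj<n$. Regularity means $fj=1$, which is (i). Condition (ii) cannot hold, since it implies $\operatorname{Sw}\sigma=nd$.

Now let $j=0$. Then $\operatorname{Sw}\sigma=nd$ with $d=r-1$, so (i) fails. Write $\sigma=\operatorname{Ind}_{F'/F}\sigma'$, with $F'/F$ unramified of degree $f$. Here $\sigma'$ has dimension $e$ and slope $d$, and is irreducible on inertia.

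We can write $\sigma'=\chi\otimes\tau$ with $\operatorname{Sw}\chi=d$ and $\operatorname{Sw}\tau\le ed-1$. If $e=1$, take for $\tau$ any character of Swan exponent $d-1$. If $e\ge2$, consider the cuspidal representation of $\mathrm{GL}_e(F')$ attached to $\sigma'$. Its element $\beta'$ generates a totally ramified extension, and $\varpi^d\beta'$ is a unit, hence congruent to a scalar modulo the radical. So $\psi_{\beta'}$ factors through the determinant on $U^{ed}$, and a twist lowers the depth.

The Swan exponent is unchanged by unramified restriction, so
$$\operatorname{Sw}(\sigma\otimes\sigma^\vee)=\sum_{g,h\in\operatorname{Gal}(F'/F)}\operatorname{Sw}\bigl((\chi^g/\chi^h)\otimes\tau^g\otimes(\tau^h)^\vee\bigr).$$
By (7), a term with $g=h$ is at most $(e-1)(ed-1)$. Equality holds exactly when $\operatorname{Sw}\tau=ed-1$; for $e=1$ both hold by our choice of $\tau$.

All slopes of $\tau^g\otimes(\tau^h)^\vee$ are less than $d$. So a term with $g\ne h$ is at most $e^2d$, with equality exactly when $\operatorname{Sw}(\chi^g/\chi^h)=d$.

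These bounds add up to
$$f(e-1)(ed-1)+f(f-1)e^2d=n(n-1)r-n^2+f.$$
By (5) and §6.1, regularity forces every bound to be attained. This gives (ii).

Conversely, take any presentation of $\sigma$ as in (ii). The Swan exponent of $\tau$ is prime to its dimension, so $\tau$ is irreducible on inertia. The conjugates of $\chi\otimes\tau$ are pairwise distinct on inertia, because the terms with $g\ne h$ have all slopes equal to $d>0$. So the integer $f$ in (ii) is the one in (5). Every bound above is attained, and $\rho$ is regular. ∎

## 7. Comparison with the prime case

**The bound $r\ge4$ is always sharp.** Let $n$ be arbitrary, let $0<j<n$ be prime to $n$, and let $x\in\Pi^j\mathfrak I^\times$. A suitable product of powers of $x$ and $\varpi$ lies in $\Pi\mathfrak I^\times$, and so has Eisenstein characteristic polynomial. Hence $E=F[x]$ is totally ramified of degree $n$ and $\mathfrak o_E\subset M$. By (F1), $k_F(x)=j$.

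Condition (c) of Theorem A reads $j\le n(s-1)$, that is, $r\ge4$. This recovers the sufficient condition of [Sz]. It also shows that for $r=2$ and $r=3$, every such orbit carries both a cuspidal type and a representation that is not one.

**For composite $n$, no bound on the conductor suffices.** Let $f\mid n$ with $1<f<n$, and let $E/F$ be unramified of degree $n$. Let $x$ generate the ring of integers of the subfield of degree $f$. By Theorem A, $\Omega(E,x)$ carries both types and non-types for every $r\ge2$. Since $\bar x$ is not scalar, no twist lowers their conductor.

**Irreducibility alone does not suffice.** The companion matrix of $T^2-\varpi^3$ is irreducible modulo $\mathfrak p^4$, since this polynomial has no root modulo $\mathfrak p^4$. By Theorem B, no representation of conductor $8$ or $9$ with this orbit is a cuspidal type.

For a non-regular representation whose orbit is a reducible field class, Theorem A shows that the orbit cannot decide whether it is a cuspidal type. We give no further test for such representations beyond the description in (F6).
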